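\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\git}{/\!\!/}
\mathchardef\mhyphen="2D
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\sgn}{\mathrm{sgn}}
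\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Cohomology of self-dual quiver moduli]{The cohomology of self-dual quiver moduli from orientifold Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Franzen and Young identified the orientifold Donaldson-Thomas invariant of a $\sigma$-symmetric quiver with the rational Chow group of its $\sigma$-stable moduli space. We show that Donaldson-Thomas invariants determine the entire rational cohomology of this space, with its mixed Hodge structure, and also the Borel-Moore homology of the singular semistable moduli space. The Chow group is the first term of a finite sum of tensor products of Donaldson-Thomas invariants with spaces of rational differential forms. The formula is proved for every weakly symmetric representation of a possibly disconnected reductive group and every stability. For arbitrary representations the same groups are computed by a finite complex built from torus fixed loci.
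\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Donaldson-Thomas (DT) invariants $V^{\mathsf{prim}}_d$ of a symmetric quiver can be read off from its moduli spaces in several ways: as intersection cohomology \cite{MR}, as Chow groups of stable loci \cite{FR} and, for double quivers, as pure parts of the cohomology of stable loci \cite{Ch}. Young \cite{Y} introduced orientifold DT invariants $W^{\mathsf{prim}}_e$, their counterparts for representations with an orthogonal or symplectic structure. The main theorem of Franzen and Young \cite[Theorem 4.1]{FY} identifies $W^{\mathsf{prim}}_e$, for a $\sigma$-symmetric quiver, with the Chow group of the moduli space $\fM_e^{\sigma,\theta\mhyphen st}$ of $\sigma$-stable self-dual representations. They also show that this group surjects onto the pure part of the cohomology. Hennecart has since defined DT invariants for all weakly symmetric representations of connected reductive groups \cite{H1}. These have been identified with intersection cohomology for orthogonal representations by Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP}, and for self-dual representations by Hennecart and Kinjo \cite{HK}.

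These results concern pure Hodge structures, whereas the cohomology of a stable moduli space is usually not pure. Point counts, such as Reineke's for ordinary quivers \cite{R}, then give only alternating sums of Hodge numbers. Individual Betti numbers have been found in special families, for instance for generating tuples of $2\times 2$ matrices in a range of degrees \cite{GW} and for determinantal varieties \cite{LR}. In this paper we extend the theorem of Franzen and Young to all degrees and weights. For every $\sigma$-symmetric quiver and every $\sigma$-compatible stability we prove in Theorem \ref{thm:ori} that
\begin{equation}\label{eq:intro}
\gr_{-2j}H^{BM}_{2j+r}(\fM_e^{\sigma,\theta\mhyphen st})\simeq\Big(\bigoplus_{(d^\bullet,e^\infty)}\bigotimes_{k=1}^r V^{\mathsf{prim}}_{d^k}\otimes W^{\mathsf{prim}}_{e^\infty}\otimes\Omega^{st}(d^\bullet,e^\infty)\Big)_j^{\mathfrak{B}_r}.
\end{equation}
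The sum is over decompositions $e=\sum_{k=1}^r(d^k+\sigma(d^k))+e^\infty$ with each $d^k$ of slope zero, $\mathfrak{B}_r$ is the hyperoctahedral group and $\Omega^{st}(d^\bullet,e^\infty)$ is a finite dimensional space of polar parts of rational $r$-forms, read off from the Euler forms. The theorem of \cite{FY} corresponds to the term $r=0$. The mixed Hodge structure is a direct sum of Tate structures, so \eqref{eq:intro} determines it. A formula of the same shape holds for the singular space $\fM_e^{\sigma,\theta\mhyphen ss}$. Both are special cases of our main result, Theorem \ref{thm:main}, which treats every weakly symmetric representation of every reductive group.

The first two steps of the proof use no symmetry. Theorem \ref{thm:pure}, a short application of Deligne's theory of weights, identifies the Chow group of any linear stable quotient with the pure part of its cohomology. For $\sigma$-symmetric quivers this was conjectured in \cite{Y}. Theorem \ref{thm:complex} computes all remaining weights, for both the stable and the semistable quotient, by a finite complex whose terms are the equivariant cohomology groups of torus fixed loci with supports in the nullcone. This use of subtori is in the spirit of Allday's version \cite{A} of Quillen's stratification. In the weakly symmetric case we then split the complex into cuspidal series, following the pattern of the integrality theorems of \cite{E}, \cite{H1}, \cite{BDIKP} and the Mackey formula of \cite{H2}. Each series reduces to a complex attached to a hyperplane arrangement. The spaces of forms which appear are bounded versions of the polar parts of Brion and Vergne \cite{BV}, and have the same presentation as the cohomology rings in \cite{HS}.

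The closed formula is false without a symmetry assumption; see the remark in Section \ref{sec:main}. For general representations we obtain only Theorems \ref{thm:pure} and \ref{thm:complex}. Section \ref{sec:ori} specializes to quivers and lifts the orthogonal-symplectic dualities of \cite[\S 4.2]{FY} from Chow groups to cohomology.

\subsection*{Notation}
Varieties are complex, and (co)homology and Chow groups have rational coefficients. The weight $k$ graded piece of a mixed Hodge structure is denoted by $\gr_k$. A graded Hodge structure is called \emph{even} if it vanishes in odd degrees and has type $(j,j)$ in degree $2j$; it is then graded by $j$. For a rational vector space $M$ we write $S(M)$ for the ring of polynomial functions on $M$. The symbol $\diamond$ stands for either $st$ or $ss$.

\section{Background material}

\subsection{Linear GIT quotients}

Let $\sG$ be a reductive group, not necessarily connected, with Lie algebra $\fg$ and maximal torus $\sT$. Put $\fW=N_\sG(\sT)/\sT$ and let $\ft$ be the space of rational cocharacters of $\sT$, so that $H^\bullet_\sT=S(\ft)$. Fix a finite dimensional representation $V$ and a character $\theta$ of $\sG$. Let $U\subset V$ be the $\theta$-semistable locus and $\pi:U\to X^{ss}=V\git_\theta\sG$ the quotient. A point of $U$ is stable if its orbit is closed in $U$ and its stabilizer is finite. The stable locus $V^{st}$ maps onto an open subset $X^{st}\subset X^{ss}$ with finite quotient singularities. Hence
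\[
H^{BM}_k(X^{st})\simeq H^{2n-k}(X^{st})(n),\qquad n=\dim V-\dim\sG.
\]
Let $\cN\subset V$ be the nullcone and $X^{nil}$ the fibre over the origin of the projective morphism $X^{ss}\to V\git\sG$. Then $\pi^{-1}(X^{nil})=U\cap\cN$.

For $\lambda\in\ft$ let $\mathsf{P}_\lambda\subset\sG^\circ$ be the associated parabolic subgroup and let $V^{\lambda\geq0}$ be the sum of the weight spaces whose weights are non-negative on $\lambda$; similarly for other inequalities. The Hilbert-Mumford criterion \cite{Ki} gives
\begin{equation}\label{eq:HM}
V-V^{st}=\bigcup_{\lambda\neq0,\ \theta(\lambda)\leq0}\sG^\circ\cdot V^{\lambda\geq0},\qquad \cN=\bigcup_{\nu\text{ generic}}\sG^\circ\cdot V^{\nu>0}.
\end{equation}
Both unions are finite. We write $\eu(N)\in S(\ft)$ for the product of the weights of a $\sT$-module $N$.

\begin{Def}[\cite{H1}]
The representation $V$ is weakly symmetric if each open ray in $\ft^*$ contains as many weights of $V$, counted with multiplicity, as the opposite ray.
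\end{Def}

We will use the Atiyah-Bott lemma \cite[Proposition 13.4]{AB} in the following form. If a subtorus $\sT'$ acts trivially on a pair of $\sT$-spaces, then the $\sT$-equivariant cohomology of the pair is obtained from its $\sT/\sT'$-equivariant cohomology by extension of scalars. Consequently, each character which is non-trivial on $\sT'$ acts injectively on it.

\subsection{Flats}\label{sec:flats}

Fix a finite $\fW$-stable set $\mathcal{A}$ of hyperplanes in $\ft$ which intersect in zero and which include the kernels of all non-zero weights of $V\oplus\fg$. A \emph{flat} is an intersection of members of $\mathcal{A}$, the space $\ft$ included. An element of $\ft$ is generic if it lies on no member of $\mathcal{A}$.

A flat $L$ determines a subtorus $\sT_L$, its centralizer $\sG_L$ in $\sG^\circ$, the Weyl group $\fW_L$ of $\sG_L$ and the fixed loci $V^L$ and $U_L=U\cap V^L$. In particular, $\fW_0$ is the Weyl group of $\sG^\circ$. If $\theta|_L\neq0$, then $U_L$ is empty and we put $X_L^{st}=\varnothing$. Otherwise let $X_L^{st}$ be the stable quotient of $V^L$ by $\sG_L/\sT_L$. The group $\fW$ acts on $\bigsqcup_LX_L^{st}$.

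By a theorem of Luna \cite{L2}, for an affine $\sG$-variety $Y$ the map $Y^{\sT_L}\git\sG_L\to Y\git\sG$ is finite, and a point of $Y^{\sT_L}$ has closed $\sG$-orbit if and only if it has closed $\sG_L$-orbit. Apply this to $V$ and to $V\oplus\CC_{\theta^{-1}}$. We find that, when $\theta|_L=0$, the nullcone and the semistable locus of the $\sG_L/\sT_L$-module $V^L$ are $\cN\cap V^L$ and $U_L$.

Suppose that $V$ is weakly symmetric. For a flat $M$ and a flat $h\subset M$ of codimension one define an integer
\begin{equation}\label{eq:mult}
m_h=\tfrac12\big(\dim V^h/V^M-\dim\fg^h/\fg^M\big).
\end{equation}
It may be negative. Writing $[m]_+=\max(m,0)$, we attach to $M$ the effective divisor
\[
D_M=\sum_h[m_h]_+\,h.
\]

\subsection{Self-dual quiver representations}

We use the conventions of \cite[\S 1]{FY}. Let $Q$ be a quiver with involution $\sigma$ and duality structure $(s,\tau)$, and let $\theta$ be a stability with $\sigma^*\theta=-\theta$. Self-dual representations of dimension vector $e$ form a representation $R_e^\sigma$ of a product $\sG_e^\sigma$ of general linear, orthogonal and symplectic groups. The associated spaces $X^\diamond$ are the moduli spaces $\fM_e^{\sigma,\theta\mhyphen\diamond}$. Let $\chi$ be the Euler form and $\mathcal{E}$ its self-dual analogue. The quiver is $\sigma$-symmetric if $\chi$ is symmetric and $\sigma^*\mathcal{E}=\mathcal{E}$. In that case \cite[\S 9]{FR} and \cite[Theorems 4.1 and 4.3]{FY} give
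\begin{equation}\label{eq:DT}
V_d^{\mathsf{prim}}\simeq A_\bullet(\fM_d^{\theta\mhyphen st}),\qquad W_e^{\mathsf{prim}}\simeq A_\bullet(\fM_e^{\sigma,\theta\mhyphen st}),
\end{equation}
where $\fM_d^{\theta\mhyphen st}$ is the moduli space of ordinary stable representations, and these groups do not depend on $\theta$. We grade both DT invariants by the dimension of cycles.

\section{Pure parts}

In this section and the next, $V$ and $\theta$ are arbitrary.

\subsection{The cycle map}

The weights of $H_k^{BM}(Y)$ are at least $-k$; call its weight $-k$ subspace the pure part $PH_k^{BM}(Y)$. If $Z'\to Y$ is proper with image $Z$, then the sequence
\begin{equation}\label{eq:pureSeq}
PH_k^{BM}(Z')\to PH_k^{BM}(Y)\to PH_k^{BM}(Y-Z)\to0
\end{equation}
is exact. For $Z'=Z$ this follows from the long exact sequence. That $PH_k^{BM}(Z')$ surjects onto $PH_k^{BM}(Z)$ then follows by compactifying and applying \cite[Proposition 8.2.5]{D}, which is the same statement for complete varieties. Rational Chow groups satisfy the analogue of \eqref{eq:pureSeq}, and both sequences have equivariant versions.

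\begin{Thm}\label{thm:pure}
The cycle map $A_\bullet(X^{st})\to PH^{BM}_\bullet(X^{st})$ is an isomorphism. Graded by codimension, both sides are the quotient of $S(\ft)^\fW$ by the span of the elements
\begin{equation}\label{eq:shuffle}
\sum_{w\in\fW}w\Big(f\,\frac{\eu(V^{\lambda<0})}{\eu(\fg^{\lambda<0})}\Big),\qquad f\in S(\ft),\quad\lambda\neq0,\quad\theta(\lambda)\leq0.
\end{equation}
\end{Thm}

\begin{proof}
Taking $\pi_0(\sG)$-invariants, we may assume that $\sG$ is connected. The Chow groups and cohomology of $X^{st}$ are the equivariant ones of $V^{st}$ \cite[Theorem 4]{EG}. Let $Z'$ be the disjoint union of the finitely many varieties $\sG\times_{\mathsf{P}_\lambda}V^{\lambda\geq0}$ which occur in \eqref{eq:HM}. It maps properly to $V$ with image $V-V^{st}$. The equivariant cycle maps of $V$ and $Z'$ are those of classifying spaces of connected groups, and so are isomorphisms. Now compare \eqref{eq:pureSeq} with its Chow theoretic analogue. By the localization formula on $\sG/\mathsf{P}_\lambda$, the classes coming from $Z'$ are spanned by the elements \eqref{eq:shuffle}.
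\end{proof}

\subsection{Cohomology supported on the nullcone}

Let $\sG$ be connected and let $\Delta$ be the product of its positive roots. Put
\[
B=H^\bullet_\sT(U,U-\cN),\qquad E=H^\bullet_\sG(U,U-\cN).
\]
The Leray-Hirsch theorem gives $B=S(\ft)\otimes_{S(\ft)^\fW}E$. Hence $E=B^\fW$, and multiplication by $\Delta$ maps $E$ isomorphically onto the space $B^{\sgn}$ of anti-invariants. For generic $\nu$ the subspace $V^{\nu>0}\subset\cN$ defines a class $[V^{\nu>0}]\in B$.

\begin{Prop}\label{prop:nullcone}
The Hodge structure $B$ is even, and $B^{\sgn}$ lies in the $S(\ft)$-submodule generated by the classes $[V^{\nu>0}]$.
\end{Prop}

\begin{proof}
Let $F$ be either $V$ or $\cN$. We first show that
\begin{equation}\label{eq:kirwan}
H^\bullet_\sG(V,V-F)\to H^\bullet_\sG(U,U-F)
\end{equation}
is surjective. One obtains $U$ from $V$ by successively removing smooth closed strata $\Sigma=\sG\times_{\mathsf{P}_\lambda}p^{-1}(Z)$, where $p:V^{\lambda\geq0}\to V^\lambda$ is the projection, $Z\subset V^\lambda$ is open and invariant under the centralizer $\sG_\lambda$, and $\lambda$ has non-zero weights on the normal bundle of $\Sigma$ along $Z$; see \cite{Ho}. Since $v\in F$ if and only if $p(v)\in F$, we have
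\[
H^\bullet_\sG(\Sigma,\Sigma-F)\simeq H^\bullet_{\sG_\lambda}(Z,Z-F).
\]
By the Atiyah-Bott lemma the Euler class of the normal bundle acts injectively on this group. The Gysin maps with supports in $F$ are therefore injective, and \eqref{eq:kirwan} is surjective.

The case $F=V$ shows that the equivariant cohomology of the semistable locus of any representation is even. The Hesselink strata of $\cN$ are smooth, and each has the equivariant cohomology of a semistable locus in a representation of a Levi subgroup \cite{He}, \cite[\S 12]{K}. Hence $H^\bullet_\sG(V,V-\cN)$, which is the equivariant Borel-Moore homology of $\cN$, is even. By the case $F=\cN$, so are $E$ and $B$.

Now \eqref{eq:HM}, \eqref{eq:pureSeq} and \eqref{eq:kirwan} show that $E$ is spanned by classes coming from the varieties $\sG\times_{\mathsf{P}_\nu}V^{\nu>0}$. These are the classes $\int f[V^{\nu>0}]$, where $f\in S(\ft)$ and $\int:B\to E$ is integration over the flag variety $\sG/\mathsf{P}_\nu$. The formula $\Delta\int b=\pm\sum_w\sgn(w)w(b)$ completes the proof.
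\end{proof}

\section{Descent from fixed loci}

\subsection{Homogeneous spaces}

We begin with the case of a single orbit of a compact group.

\begin{Lem}\label{lem:orbit}
Let $\sK$ be a compact connected Lie group, $\mathsf{N}$ the normalizer of a maximal torus and $\sH\subset\sK$ a closed subgroup. Let $\Sigma\subset\sK/\sH$ be the set of points with infinite stabilizer in $\mathsf{N}$. Then $H^\bullet_{\mathsf{N}}(\sK/\sH,\Sigma)$ is $\QQ$ if $\sH$ is finite and is zero otherwise.
\end{Lem}

\begin{proof}
The group in question is $H^\bullet_\sH(\sK/\mathsf{N},A)$, where $\sK/\mathsf{N}$ is the space of maximal tori and $A$ consists of the tori whose Lie algebra meets $\mathfrak{h}=\mathrm{Lie}\,\sH$ non-trivially. Recall that the space of maximal tori of a compact connected group is rationally acyclic. This settles the case of finite $\sH$. For infinite $\sH$ it remains to prove that $A$ is acyclic.

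Let $A_p$ be the space of tuples $(\sT',\xi_0,\dots,\xi_p)$ with $\sT'$ a maximal torus and the $\xi_i$ unit vectors in $\mathrm{Lie}\,\sT'\cap\mathfrak{h}$. Then $A_\bullet$ is the \v{C}ech nerve of the proper surjection $A_0\to A$, so $H^\bullet(A)\simeq H^\bullet(A_\bullet)$ by proper descent \cite[\S 5.3]{D}. Let $\Gamma_p$ be the space of commuting $(p+1)$-tuples of unit vectors in $\mathfrak{h}$. A fibre of the proper map $A_p\to\Gamma_p$ is the space of maximal tori in the centralizer of a torus. Such a centralizer is connected, so the fibres are acyclic and $H^\bullet(A)\simeq H^\bullet(\Gamma_\bullet)$. The right hand side does not involve $\sK$. We may therefore compute it with both $\sK$ and $\sH$ replaced by $\sH^\circ$. In that case $A$ is the space of all maximal tori of $\sH^\circ$, which is acyclic.
\end{proof}

\subsection{The complex of fixed loci}

For flats $J\subset L$ put
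\[
B_L^J=H^\bullet_{\sT/\sT_J}(U_L,U_L-\cN)=S(\ft/J)\otimes_{S(\ft/L)}B^L_L.
\]
This is even by Proposition \ref{prop:nullcone}. Decreasing $J$ or increasing $L$ gives pullback maps. Their alternating sums make
\[
\cB^{ss,p}=\bigoplus_{L_0\subsetneq\dots\subsetneq L_p}B_{L_p}^{L_0}
\]
into a complex $\cB^{ss}$ of graded $\fW$-modules. The chains with $L_0=0$ span a subcomplex $\cB^{st}$.

\begin{Thm}\label{thm:complex}
The mixed Hodge structure $H_c^\bullet(X^\diamond)$ is of Hodge-Tate type, and there are isomorphisms
\[
\gr_{2j}H_c^{2j+p}(X^\diamond)\simeq H^p(\cB^\diamond)_j^\fW.
\]
They are natural for isomorphisms of $(\sG,\sT,V,\theta,\mathcal{A})$, and the inclusion $\cB^{st}\subset\cB^{ss}$ induces the map $H_c^\bullet(X^{st})\to H_c^\bullet(X^{ss})$.
\end{Thm}

\begin{proof}
All constructions below are natural, so we may assume that $\sG$ is connected. Consider the semisimplicial stack
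\[
\cU_p=\bigsqcup_{L_0\subsetneq\dots\subsetneq L_p}[U_{L_p}/(\sT/\sT_{L_0})]
\]
and its subobject $\cU'_\bullet$ formed by the chains with $L_0\neq0$. Replacing each quotient by its bar construction, we obtain diagrams of varieties, whose relative cohomology groups carry mixed Hodge structures \cite[\S 8]{D}. The group $N_\sG(\sT)$ acts on these diagrams, and acts on cohomology through $\fW$. The map $\pi$ sends $(\cU_\bullet,\cU'_\bullet)$ to $(X^{ss},X^{ss}-X^{st})$. We claim that for each open subvariety $O\subset X^{ss}$ the maps
\begin{equation}\label{eq:descent}
H^\bullet(O)\to H^\bullet(\cU_\bullet|_O)^\fW,\qquad H^\bullet(O,O-X^{st})\to H^\bullet(\cU_\bullet|_O,\cU'_\bullet|_O)^\fW
\end{equation}
are isomorphisms.

By the Mayer-Vietoris sequence we may assume that $O$, and hence $\pi^{-1}(O)$, is affine. Let $\sK\subset\sG$ be a maximal compact subgroup which meets $\sT$ in a maximal torus. By \cite{N}, \cite{Sc} there is a $\sK$-equivariant deformation retraction of $\pi^{-1}(O)$ onto a closed subset $Z$, the Kempf-Ness set, with $Z/\sK\simeq O$. Each $z\in Z$ has closed $\sG$-orbit, and $\sG_z$ is the complexification of $\sK_z$. Being equivariant, the retraction preserves fixed loci. We can thus replace $\pi^{-1}(O)$ by $Z$ and all tori by their compact forms, for which we keep the same symbols. Since $Z\to O$ is proper, proper base change reduces the claim to its analogue over a point of $O$. In other words, we may replace $Z$ by an orbit $\mathcal{O}=\sK/\sH$. The point lies in $X^{st}$ exactly when $\sH$ is finite.

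Filter by $\dim L_0$. The identity component of each stabilizer $\sT_z$ is the torus of a flat. Hence the poset of flats $M\supsetneq L$ with $z\in\mathcal{O}^{\sT_M}$ is empty or has a greatest element. It follows that the chains with $L_0=L$ contribute
\[
H^\bullet_{\sT/\sT_L}\Big(\mathcal{O}^{\sT_L},\bigcup_{M\supsetneq L}\mathcal{O}^{\sT_M}\Big).
\]
The manifold $\mathcal{O}^{\sT_L}$ is a finite disjoint union of orbits of the centralizer $\sK_L$ of $\sT_L$. By Lemma \ref{lem:orbit} for $\sK_L/\sT_L$, the $\fW_L$-invariant part of this contribution lies in degree zero. It has one basis vector for each $\sK_L$-orbit along which $\sT_L$ is a maximal torus of the stabilizer in $\sK$.

Pairs $(L,\sK_Lz)$ of this kind exist, since a maximal torus of $\sH$ can be conjugated into $\sT$. Given two of them, there is $k\in\sK$ with $kz=z'$ and $k\sT_Lk^{-1}=\sT_{L'}$. After multiplying $k$ by an element of $\sK_{L'}$ we may assume that it normalizes $\sT$. So $\fW$ permutes the pairs transitively. The total $\fW$-invariant cohomology is therefore spanned by the unit, and it is contributed by $L=0$ exactly when $\sH$ is finite. This proves the claim.

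Apply \eqref{eq:descent} to $O=X^{ss}$ and $O=X^{ss}-X^{nil}$ to obtain the same isomorphisms with supports in $X^{nil}$. For a $\CC^\times$-equivariant constructible complex on the cone $V\git\sG$, cohomology with supports at the vertex equals cohomology with compact supports \cite{Sp}. As $X^{ss}\to V\git\sG$ is proper and equivariant for scaling, the left hand sides of \eqref{eq:descent} become $H_c^\bullet(X^{ss})$ and $H_c^\bullet(X^{st})$. The right hand sides are computed by spectral sequences of mixed Hodge structures with first pages $(\cB^{ss})^\fW$ and $(\cB^{st})^\fW$. Their odd rows vanish and row $2j$ has type $(j,j)$. They therefore degenerate on the second page and induce the weight filtration.
\end{proof}

\section{Weakly symmetric representations}

\subsection{Polar parts}\label{sec:polar}

Let $M$ be a rational vector space of dimension $r$ with a finite set of hyperplanes $h=\ker\alpha_h$ intersecting in zero. Flats are defined as before. Let $D=\sum n_hh$ with $n_h\geq0$, and let $\rk D$ be the dimension of the span of the $\alpha_h$ with $n_h>0$. For a flat $L$ put
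\[
\kappa_L=\prod_{h\supset L}\alpha_h^{n_h}\in S(M/L)
\]
and let $D^L$ be the divisor of $\kappa_L$ on $M/L$. Write $\omega_M=S(M)\otimes\bigwedge^rM^*$ for the module of polynomial $r$-forms.

\begin{Def}
The space of polar parts of $(M,D)$ is
\[
\Omega^{st}(M,D)=\kappa_0^{-1}\omega_M\Big/\sum_{L\neq0}\kappa_L^{-1}\omega_M.
\]
A form which is homogeneous of degree $-i$ is given degree $i$.
\end{Def}

This space is $\QQ$ if $r=0$ and vanishes if $\rk D<r$. If $r=1$ and $D=m\{0\}$, then it has basis $dt/t,\dots,dt/t^m$, in degrees $0,\dots,m-1$.

Define a complex $\cK^{ss}(M,D)$ by
\[
\cK^{ss,p}(M,D)=\bigoplus_{L_0\subsetneq\dots\subsetneq L_p}\kappa_{L_p}S(M/L_0),
\]
with differential the alternating sum of inclusions. Let $\cK^{st}(M,D)$ be the subcomplex on which $L_0=0$.

\begin{Lem}\label{lem:polar}
The cohomology of $\cK^\diamond(M,D)$ is finite dimensional and lies in degree $\rk D$. For $\diamond=st$ it is canonically dual to $\Omega^{st}(M,D)$.
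\end{Lem}

\begin{proof}
Suppose that $n_h>0$ and let $D_h=\sum_{h'\neq h}n_{h'}(h'\cap h)$, a divisor on $h$ of rank $\rk D-1$. There is an exact sequence
\begin{equation}\label{eq:delRes}
0\to\cK^\diamond(M,D)\to\cK^\diamond(M,D-h)\to\cK^\diamond(h,D_h)\to0.
\end{equation}
The second map keeps the components with $L_p\subset h$, divides them by $\alpha_h^{n_h-1}$ and restricts them to $h$. We argue by induction on $\sum n_h$.

If $r>0$, then $\cK^{st}(M,0)$ is acyclic, as the poset of non-zero flats has a greatest element. If $r=0$, it is $\QQ$. By \eqref{eq:delRes} the cohomology of $\cK^{st}(M,D)$ is finite dimensional and lies in degree $r$. Thus $\cK^{st}(M,D)$ is a free $S(M)$-resolution of a finite length module $H^r$. Using it to compute $\mathrm{Ext}^r_{S(M)}(H^r,\omega_M)$ gives $\Omega^{st}(M,D)$, and by local duality this Ext group is the dual of $H^r$.

Filtering $\cK^{ss}(M,D)$ by $\dim L_0$ gives the subquotients $\cK^{st}(M/L,D^L)$. So its cohomology is finite dimensional, and for $D=0$ consists of the constants in degree zero. If $D\neq0$ is a sum of independent hyperplanes with multiplicity one, then $\cK^{ss}(M,D)$ is acyclic. Indeed, the second map of \eqref{eq:delRes} is a quasi-isomorphism when $D=h$, and is a map of acyclic complexes when there are more hyperplanes. For any other $D\neq0$ we can choose $h$ with $\rk(D-h)=\rk D$, and \eqref{eq:delRes} completes the induction.
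\end{proof}

Let $\Omega^{ss}(M,D)$ be the dual of the cohomology of $\cK^{ss}(M,D)$, the dual of polynomial degree $i$ being given degree $i$. For any finite group of symmetries of $(M,D)$ and its flats, the filtration in the proof determines the graded character of this space:
\begin{equation}\label{eq:ssChar}
[\Omega^{ss}(M,D)]=\sum_{p\geq0}(-1)^{\rk D-p}\Big[\bigoplus_{\dim M/L=p}\Omega^{st}(M/L,D^L)\Big].
\end{equation}

\subsection{Cuspidal decomposition}

For the rest of this section $V$ is weakly symmetric. Fix a flat $J$, consider only flats containing $J$ and abbreviate $B_L^J$ to $B_L$. Everything in this subsection commutes with the flat extensions of scalars given by decreasing $J$.

For $H=\ker\alpha_H\in\mathcal{A}$ let $v_H=\frac12\dim V^H/V^{\ft}$, and for $L\subset M$ put
\[
\epsilon_{L,M}=\prod_{L\subset H,\ M\not\subset H}\alpha_H^{v_H}.
\]
By the Atiyah-Bott lemma $\epsilon_{L,M}$ acts injectively on $B_{M'}$ for all $M'\supset M$. Weak symmetry enters as follows: if no weight of $V^L/V^M$ vanishes on $\lambda$, then $\eu((V^L/V^M)^{\lambda<0})$ is a non-zero rational multiple of $\epsilon_{L,M}$.

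Let $B'_L\subset B_L$ be the $S(\ft/J)$-submodule generated by the classes $[(V^L)^{\nu>0}]$ with $\nu$ generic. Write $\res_M:B_L\to B_M$ for restriction. The excess intersection formula gives
\[
\res_M[(V^L)^{\nu>0}]=\eu((V^L/V^M)^{\nu<0})\,[(V^M)^{\nu>0}],
\]
and therefore
\begin{equation}\label{eq:divisible}
\res_MB'_L\subset\epsilon_{L,M}B'_M.
\end{equation}
Call $b\in B_M$ \emph{cuspidal} if $\res_{M'}b=0$ for all $M'\supsetneq M$. Let $C'_M\subset B'_M$ be the submodule of cuspidal elements.

\begin{Prop}\label{prop:cuspidal}
There is a $\fW$-equivariant family of $S(\ft/J)$-linear isomorphisms
\[
\iota_L:\bigoplus_{M\supset L}\epsilon_{L,M}C'_M\xrightarrow{\sim}B'_L
\]
under which $\res_{L'}$ kills the summands with $M\not\supset L'$ and is the inclusion $\epsilon_{L,M}C'_M\subset\epsilon_{L',M}C'_M$ on the others.
\end{Prop}

\begin{proof}
Only flats with $\theta|_M=0$ matter. Let $\lambda\in M$ lie on no smaller flat and let $p:(V^L)^{\lambda\geq0}\to V^M$ be the projection. Since $\theta(\lambda)=0$, each semi-invariant whose weight is a power of $\theta$ takes the same value at $v$ and $p(v)$. So $v$ lies in $U$, respectively $\cN$, if and only if $p(v)$ does. Pullback along $p$ followed by pushforward to $V^L$ thus defines a map $s^L_\lambda:B_M\to B_L$. It sends $[(V^M)^{\nu>0}]$ to $[(V^L)^{\lambda+t\nu>0}]$ for small $t>0$, and so maps $B'_M$ to $B'_L$. For $a\in\epsilon_{L,M}C'_M$ let $\iota_{L,M}(a)$ be the average of the classes
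\[
s_\lambda^L\big(a/\eu((V^L)^{\lambda<0})\big),
\]
with one $\lambda$ taken from each chamber of the arrangement induced on $M$. This definition involves no choices, so it is $\fW$-equivariant. Note that $\iota_{M,M}$ is the inclusion.

Let $L'\supset L$ and $b\in C'_M$. By excess intersection, $\res_{L'}s^L_\lambda(b)$ is $\eu((V^L/V^{L'})^{\lambda<0})$ times the pushforward of the restriction of $p^*b$ to $(V^{L'})^{\lambda\geq0}$. This restriction is pulled back from $V^{L'}\cap V^M$, the fixed locus of the smallest flat containing $L'$ and $M$. Hence
\begin{equation}\label{eq:mackey}
\res_{L'}\circ\,\iota_{L,M}=\begin{cases}\iota_{L',M}&\text{if }L'\subset M,\\0&\text{otherwise.}\end{cases}
\end{equation}
It remains to show that $\iota_L=\sum_M\iota_{L,M}$ is bijective. If $a=(a_M)$ is non-zero and $M$ is maximal with $a_M\neq0$, then $\res_M\iota_L(a)=a_M$. This proves injectivity.

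For non-zero $b\in B'_L$ choose $M$ maximal in the set $\{M'\supset L\mid\res_{M'}b\neq0\}$, which then contains all flats between $L$ and $M$. The class $a=\res_Mb$ is cuspidal. By \eqref{eq:divisible} and the injectivity of $\epsilon_{L,M}$ on each $B_{M'}$ with $M'\supset M$, it lies in $\epsilon_{L,M}C'_M$. By \eqref{eq:mackey} the corresponding set for $b-\iota_{L,M}(a)$ is strictly smaller. Surjectivity follows by induction.
\end{proof}

We now pass to invariants. Fix positive roots for $\sG^\circ$ and let $\Delta_L$ be the product of those which vanish on $L$. Put $E_L=B_L^{\fW_L}$ and let $C_M\subset E_M$ be the subspace of cuspidal elements. For $L\subset M$ the polynomials $\epsilon_{L,M}$ and $\Delta_L/\Delta_M$ are, up to scalars, Euler classes of $\sG_M$-modules. They are therefore $\fW_M$-invariant, and they act injectively on $C_M$. Setting
\[
k_{L,M}=\frac{\epsilon_{L,M}}{\Delta_L/\Delta_M},
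\]
we can form the subspace $k_{L,M}C_M$ of a localization of $C_M$.

\begin{Cor}\label{cor:cuspidal}
There is a $\fW$-equivariant family of isomorphisms
\[
E_L\xrightarrow{\sim}\Big(\bigoplus_{M\supset L}k_{L,M}C_M\Big)^{\fW_L},\qquad a\mapsto(a_M),
\]
such that $(\res_{L'}a)_M=a_M$ whenever $L\subset L'\subset M$. In particular, the right hand side is contained in $\bigoplus_MC_M$.
\end{Cor}

\begin{proof}
By Proposition \ref{prop:nullcone} for $\sG_L/\sT_L$, multiplication by $\Delta_L$ identifies $E_L$ with the $\fW_L$-anti-invariants of $B'_L$. For $M'\supset M$, multiplication by $\Delta_M=(\Delta_M/\Delta_{M'})\Delta_{M'}$ is injective on $E_{M'}$. So the $\fW_M$-anti-invariants of $C'_M$ are $\Delta_MC_M$. Taking anti-invariants in Proposition \ref{prop:cuspidal}, we see that $a\mapsto\Delta_L^{-1}\iota_L^{-1}(\Delta_La)$ is an isomorphism of the required form. It is compatible with restriction because $\iota_{L'}$ commutes with multiplication by $\Delta_L/\Delta_{L'}$. For the last statement take $L'=M$.
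\end{proof}

\subsection{The main theorem}\label{sec:main}

Recall the divisors $D_M$ from Section \ref{sec:flats}.

\begin{Thm}\label{thm:main}
Let $V$ be a weakly symmetric representation of a reductive group $\sG$ and let $\theta$ be a character of $\sG$. For $\diamond\in\{st,ss\}$ the Borel-Moore homology of $X^\diamond$ is of Hodge-Tate type, and for all $j,p\in\mathbb{Z}$ we have
\[
\gr_{-2j}H^{BM}_{2j+p}(X^\diamond)\simeq\Big(\bigoplus_{\substack{\theta|_M=0\\\rk D_M=p}}\ \bigoplus_{i\geq0}A_{j-i}(X_M^{st})\otimes\Omega^\diamond(M,D_M)_i\Big)^\fW.
\]
Here $M$ runs over flats and $\fW$ acts in the natural way on cycles and on forms. For $\diamond=st$ the condition $\rk D_M=p$ can be replaced by $\dim M=p$.
\end{Thm}

\begin{proof}
Let $P_M$ be the space $C_M$ formed with $J=M$. It is the invariant part of $H^0(\cB^{st})$ for the $\sG_M/\sT_M$-module $V^M$. By Theorems \ref{thm:pure} and \ref{thm:complex} it is finite dimensional, and its degree $j$ part is naturally dual to $A_j(X_M^{st})$. A $\fW$-invariant inner product on $\ft$ gives $S(\ft/J)=S(\ft/M)\otimes S(M/J)$, with $\fW_M$ acting trivially on the second factor. So for general $J$ we have $C_M=P_M\otimes S(M/J)$.

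The group $\fW_{L_p}$ fixes each chain ending in $L_p$, so $\fW_0$-invariant cochains of $\cB^\diamond$ take values in the spaces $E_{L_p}$. By Corollary \ref{cor:cuspidal}, the complex $(\cB^\diamond)^{\fW_0}$ is a direct sum of complexes $\cC^\diamond_o$, one for each $\fW$-orbit $o$ of flats, where
\begin{equation}\label{eq:series}
\cC_o^{\diamond,p}=\Big(\bigoplus_{M\in o}\ \bigoplus_{L_0\subsetneq\dots\subsetneq L_p\subset M}k_{L_p,M}\big(P_M\otimes S(M/L_0)\big)\Big)^{\fW_0}
\end{equation}
and $L_0=0$ if $\diamond=st$. The differential is the alternating sum of inclusions. Moreover, every component of an element of \eqref{eq:series} lies in $P_M\otimes S(M/L_0)$.

Give $P_M\otimes\mathrm{Frac}\,S(M)$ the finite decreasing filtration by degree in $P_M$. Then $k_{L,M}$ is a filtered automorphism, which acts on the associated graded space through its restriction $\bar k_{L,M}$ to $M$. By \eqref{eq:mult} we have, up to a scalar,
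\[
\bar k_{L,M}=\prod_{L\subset h\subset M}\alpha_h^{m_h}.
\]
So the associated graded of \eqref{eq:series} is obtained by replacing $k_{L_p,M}$ with $\bar k_{L_p,M}$. The components of its elements again lie in $P_M\otimes S(M/L_0)$. It is therefore unchanged if we replace $\bar k_{L_p,M}S(M/L_0)$ by
\[
\bar k_{L_p,M}S(M/L_0)\cap S(M/L_0)=\kappa_{L_p}S(M/L_0),
\]
where $\kappa_{L_p}$ is formed from $D_M$. This is the step which removes the negative multiplicities. The associated graded complex of $\cC_o^\diamond$ is thus
\[
\Big(\bigoplus_{M\in o}P_M\otimes\cK^\diamond(M,D_M)\Big)^{\fW_0}.
\]
By Lemma \ref{lem:polar} its cohomology lies in the single degree $\rk D_M$. Hence it is isomorphic to the cohomology of $\cC_o^\diamond$ as a graded $\fW$-module. Take $\fW$-invariants, apply Theorem \ref{thm:complex} and dualize.
\end{proof}

Theorem \ref{thm:pure} gives a presentation of each $A_\bullet(X_M^{st})$, so the right hand side of Theorem \ref{thm:main} is explicit in terms of roots and weights.

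\begin{Ex}
Let $\sG=\mathsf{Sp}_{2k}$ act on $2k$ copies of $\CC^{2k}$, so that $X^{st}=\mathsf{GL}_{2k}/\mathsf{Sp}_{2k}$. Only coordinate subspaces $M=\QQ^r$ contribute, and \eqref{eq:shuffle} gives $\dim A_\bullet(X_M^{st})=\binom kr$. The hyperplanes $t_a=\pm t_b$ have $m_h=-1$ and are discarded, while $t_a=0$ has $m_h=2r-1$. The invariant part of $\Omega^{st}(M,D_M)$ is the top exterior power of the span of $dt/t,dt/t^3,\dots,dt/t^{2r-1}$. The total Betti number is thus $2^k$, in agreement with the classical fact that $H^\bullet(X^{st})$ is an exterior algebra on $k$ generators.
\end{Ex}

\begin{Rem}
Weak symmetry cannot be dropped, however the spaces $\Omega^{st}$ are defined. Let $(\CC^\times)^2$ act on $\CC^3$ with weights $(1,0)$, $(0,1)$, $(-1,-1)$ and take $\theta=0$. Then $X^{st}=\CC^\times$ has non-zero homology with $p=1$, but $X_M^{st}$ is empty for every line $M$.
\end{Rem}

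\subsection{Splitting of the mixed Hodge structure}

Theorem \ref{thm:main} describes the graded pieces of the weight filtration. We now show that there are no extensions between them. The argument reduces to a torus, where one can use a power map as in \cite{T}.

\begin{Thm}\label{thm:split}
Let $V$ be weakly symmetric.
\begin{enumerate}
\item $H^\bullet(X^{st})$ is a direct sum of Tate Hodge structures.
\item If $X^{st}\neq\varnothing$, then the restriction $H^{BM}_\bullet(X^{ss})\to H^{BM}_\bullet(X^{st})$ is injective, and is bijective on pure parts. In particular, $H^{BM}_\bullet(X^{ss})$ is also a direct sum of Tate Hodge structures.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $\sG$ is connected.

(1) Let $\mathbb{H}$ be the cohomology of $(\cU_\bullet,\cU'_\bullet)$ with supports in $\cN$. It is an $S(\ft)$-module in mixed Hodge structures, with associated graded $H^\bullet(\cB^{st})$ and with $\mathbb{H}^\fW=H_c^\bullet(X^{st})$. Define $\mathbb{H}_\sT$ and $\cB^{st}_\sT$ in the same way for the group $\sT$. The semistable locus of $\sT$ contains $U$ and its nullcone lies in $\cN$, so there is a morphism $\mathbb{H}_\sT\to\mathbb{H}$. It suffices to prove that
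\begin{enumerate}
\item[(a)] $\mathbb{H}_\sT$ is a direct sum of Tate structures,
\item[(b)] the image of $\mathbb{H}_\sT$ contains $\mathbb{H}^{\sgn}$, and
\item[(c)] multiplication by $\Delta$ embeds $\mathbb{H}^\fW$ in $\mathbb{H}^{\sgn}$, up to a Tate twist.
\end{enumerate}
The last two statements can be checked on associated graded spaces.

For (a), square the coordinates of $V$ in a basis of weight vectors. This map is equivariant for the squaring map of $\sT$. It preserves all loci involved, since these depend only on which coordinates vanish. On the generators given by Proposition \ref{prop:nullcone}, and hence on all of $\cB^{st}_\sT$, it acts in degree $j$ by $2^j$. Its generalized eigenspaces split the weight filtration of $\mathbb{H}_\sT$.

For (b), let $\cB'\subset\cB^{st}$ be the subcomplex formed from the modules $B'_L$. It contains all anti-invariants. Proposition \ref{prop:cuspidal} gives $\cB'=\bigoplus_M\cB'(M)$, where $\cB'(M)$ has terms $\bigoplus\epsilon_{L_p,M}C'_M$ and lies in degrees $0,\dots,\dim M$. The map $\cB^{st}_\sT\to\cB'$ is surjective and commutes with the maps $\iota_{L,M}$, so it is surjective on each summand. In particular, $C'_M$ formed with $J=M$ is a quotient of the space $P_M$ for $\sT$, and so is finite dimensional. The filtration argument from Theorem \ref{thm:main}, with $\epsilon_{L,M}$ in place of $k_{L,M}$, now shows that the cohomology of $\cB'(M)$ is finite dimensional and lies in the top degree $\dim M$. Hence $\cB^{st}_\sT\to\cB'$ is surjective on cohomology.

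For (c), let $o$ be an orbit of flats of dimension $r$. Multiplication by $\Delta$ maps $\cC=\cC_o^{st}$ to $\cC'=(\bigoplus_{M\in o}\cB'(M))^{\sgn}$ and is bijective in degree zero. Take local cohomology at the augmentation ideal $\mathfrak{m}\subset S(\ft)^\fW$. Both complexes have finite dimensional cohomology, which therefore equals their local hypercohomology. By \eqref{eq:series} the terms of $\cC$ are direct summands of iterated extensions of modules $S(M)$ with $M\in o$, so their local cohomology lies in degree $r$. It follows that the edge map $H^r(\cC)\to H^r_{\mathfrak{m}}(\cC^0)\simeq H^r_{\mathfrak{m}}(\cC^{\prime0})$ is injective. It factors through $H^r(\cC')$, which proves (c).

(2) We claim that $\rk D_M=\dim M$ whenever $X_M^{st}\neq\varnothing$. Granting this, the cohomology of $\cC^{ss}_o$ lies in its top degree $\dim M$, where $\cC_o^{ss}$ and $\cC_o^{st}$ agree. So $H_c^\bullet(X^{st})\to H_c^\bullet(X^{ss})$ is surjective. For $p=0$ only $M=0$ contributes, and the map is bijective.

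To prove the claim, choose $v\in U_M$ stable for $\sG_M/\sT_M$ with $\dim\sG_v$ minimal. Its $\sG$-orbit is closed in $U$, so $\sH=\sG_v^\circ$ is reductive, with maximal torus $\sT_M$. Let $N$ be a $\sG_v$-stable complement to $\fg\cdot v$ in $V$. By Luna's slice theorem \cite{L1}, we have $\sG_{v+y}\subset\sG_v$ for $y\in N$ near zero, and the orbits of these points cover a neighbourhood of $v$. Minimality gives $N^M=N^\sH$. Density of $V^{st}$ shows that $\sH$ acts on $N$ with finite generic stabilizer. As virtual $\sT_M$-modules $V-\fg=N-\mathfrak{h}$, so the $m_h$ can be computed from $N$ and $\mathfrak{h}$.

Let $L\subset M$ be the intersection of the $h$ with $m_h>0$. It is invariant under the Weyl group of $\sH$, so $\sH$ is an almost direct product $\sH_1\sH_2$ of connected groups in which $\sH_1$ has maximal torus $\sT_L$. A weight of $N$ which is non-zero on $L$ has kernel $h$ with $m_h\leq0$, and so is proportional to a root of $\sH_1$. Hence $\sH_2$ acts trivially on each irreducible summand of $N$ on which $\sH_1$ acts non-trivially. Together with $N^M=N^\sH$ this gives $N^L=N^{\sH_1}$. Therefore
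\[
\dim\sH_1\leq\dim N/N^L=\dim\mathfrak{h}/\mathfrak{h}^L+2\sum_{h\not\supset L}m_h\leq\dim\sH_1-\dim L,
\]
and $L=0$.
\end{proof}

\section{Applications to orientifold Donaldson-Thomas theory}\label{sec:ori}

\subsection{DT invariants determine the cohomology}

Let $Q$ be $\sigma$-symmetric. Write $\mathsf{Dec}_r^\theta(e)$ for the set of tuples $(d^1,\dots,d^r,e^\infty)$ of dimension vectors such that
\[
d^k\neq0,\qquad\theta(d^k)=0,\qquad e=\sum_{k=1}^r(d^k+\sigma(d^k))+e^\infty.
\]
To such a tuple attach the following divisor on $\QQ^r$:
\begin{align*}
D(d^\bullet,e^\infty)={}&\sum_{k<l}[-\chi(d^k,d^l)]_+\{t_k=t_l\}+\sum_{k<l}[-\chi(d^k,\sigma(d^l))]_+\{t_k=-t_l\}\\
&+\sum_k[-\chi(d^k,e^\infty)-\mathcal{E}(d^k)]_+\{t_k=0\}.
\end{align*}
Put $\Omega^\diamond(d^\bullet,e^\infty)=\Omega^\diamond(\QQ^r,D(d^\bullet,e^\infty))$. The group $\mathfrak{B}_r=\mathbb{Z}_2^r\rtimes\mathfrak{S}_r$ acts on these data. Permutations act on the $d^k$, on the $t_k$ and, without signs, on the factors $V^{\mathsf{prim}}_{d^k}$. The $k$th sign change sends $(d^k,t_k)$ to $(\sigma(d^k),-t_k)$ and acts on DT invariants through the duality isomorphism $\fM_{d^k}^{\theta\mhyphen st}\simeq\fM_{\sigma(d^k)}^{\theta\mhyphen st}$.

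\begin{Thm}\label{thm:ori}
For every $\sigma$-symmetric quiver and every $\sigma$-compatible stability $\theta$, the group $\gr_{-2j}H^{BM}_{2j+p}(\fM_e^{\sigma,\theta\mhyphen\diamond})$ is isomorphic to the degree $j$ part of
\[
\bigoplus_{r\geq0}\Big(\bigoplus_{\substack{(d^\bullet,e^\infty)\in\mathsf{Dec}_r^\theta(e)\\\rk D(d^\bullet,e^\infty)=p}}V^{\mathsf{prim}}_{d^1}\otimes\dots\otimes V^{\mathsf{prim}}_{d^r}\otimes W^{\mathsf{prim}}_{e^\infty}\otimes\Omega^\diamond(d^\bullet,e^\infty)\Big)^{\mathfrak{B}_r},
\]
and there are no odd weights. If $\diamond=st$, or if $\fM_e^{\sigma,\theta\mhyphen st}\neq\varnothing$, then only $r=p$ contributes, the homology is a direct sum of Tate Hodge structures and its pure part is $W_e^{\mathsf{prim}}$.
\end{Thm}

\begin{proof}
In the standard coordinates $x_a$ on $\ft$, the non-zero weights of $R_e^\sigma$ and the roots of $\sG_e^\sigma$ are proportional to $x_a$ or $x_a\pm x_b$. Let $\mathcal{A}$ consist of the kernels of all these forms. A flat $M$ of dimension $r$ has coordinates $t_1,\dots,t_r$, unique up to $\mathfrak{B}_r$, in which each $x_a$ restricts to zero or to some $\pm t_k$. Given such coordinates, let $d^k$ be the dimension vector of the weight space of $t_k$ in $\CC^e$ and let $e^\infty$ be that of the zero weight space. Since $\sG_e^\sigma$ involves full orthogonal groups, this identifies the $\fW$-orbits of flats with coordinates satisfying $\theta|_M=0$ with $\mathsf{Dec}_r^\theta(e)$.

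Decompose $R_e^\sigma$ and $\fg$ into blocks. In the virtual $\sT_M$-module $R_e^\sigma-\fg$ the weights
\[
t_l-t_k,\qquad-t_k-t_l,\qquad-t_k,\qquad-2t_k\qquad(k\neq l)
\]
have multiplicities $-\chi(d^k,d^l)$, $-\chi(d^k,\sigma(d^l))$, $-\chi(d^k,e^\infty)$ and $-\mathcal{E}(\sigma(d^k))$. For the opposite weights the arguments of $\chi$ are exchanged and $\mathcal{E}(\sigma(d^k))$ becomes $\mathcal{E}(d^k)$. By $\sigma$-symmetry the multiplicities agree. Taking $M=\ft$ shows that $R_e^\sigma$ is weakly symmetric, and in general we get $D_M=D(d^\bullet,e^\infty)$.

The centralizer of $\sT_M$ in $\sG_e^\sigma$ is $\prod_k\mathsf{GL}_{d^k}\times\sG^\sigma_{e^\infty}$. Hence the quotient of $X_M^{st}$ by the pointwise stabilizer of $M$ in $\fW$ is $\prod_k\fM_{d^k}^{\theta\mhyphen st}\times\fM_{e^\infty}^{\sigma,\theta\mhyphen st}$. By Theorem \ref{thm:pure}, the K\"unneth formula and \eqref{eq:DT}, its Chow group is the stated tensor product of DT invariants. Now apply Theorem \ref{thm:main}, together with Theorem \ref{thm:split} and the claim in its proof.
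\end{proof}

\subsection{Loop quivers}

Consider the quiver with one node and $m$ loops, of which $\tau_\pm$ have sign $\pm1$. The only $\sigma$-compatible stability is zero. Define
\[
\beta=\begin{cases}\tau_--1&\text{if }s=-1,\\\tau_+&\text{if $s=1$ and $e$ is even},\\\tau_++m-1&\text{if $s=1$ and $e$ is odd}.\end{cases}
\]

\begin{Cor}\label{cor:duality}
The mixed Hodge structure $H^\bullet(\fM_e^{\sigma,st})$ depends only on $m$, $\lfloor e/2\rfloor$ and $\beta$. In particular,
\[
H^\bullet\big((\mathfrak{sp}_{2k}^{\oplus m})^{st}/\mathsf{Sp}_{2k}\big)\simeq H^\bullet\big((\mathfrak{so}_{2k+1}^{\oplus m})^{st}/\mathsf{O}_{2k+1}\big),
\]
and the other isomorphisms of Chow groups in \cite[\S 4.2]{FY} likewise extend to cohomology.
\end{Cor}

\begin{proof}
In every case $\fW$ acts on $\ft=\QQ^{\lfloor e/2\rfloor}$ through the full hyperoctahedral group. For $M=\ft$ the multiplicities \eqref{eq:mult} are $m-1$ along $x_a=\pm x_b$ and $\beta$ along $x_a=0$. These data determine the divisors $D_M$ and the codimensions of the $X_M^{st}$. By \eqref{eq:shuffle} they also determine, equivariantly, the invariants in $A_\bullet(X_M^{st})$ of the pointwise stabilizer of $M$. Apply Theorems \ref{thm:main} and \ref{thm:split}.
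\end{proof}

\begin{Ex}
Take $s=1$, $m=\tau_+=2$ and $e=4$. This is the $14$ dimensional moduli space of pairs of symmetric $4\times4$ matrices under $\mathsf{O}_4$. By \eqref{eq:shuffle} its stable locus has Chow ring
\[
\QQ[p_1,p_2]/(p_1^2-4p_2,\,p_1p_2)\simeq\QQ[p_1]/(p_1^3),\qquad\deg p_i=2i.
\]
The other DT invariants which occur are spanned by fundamental classes. The remaining contributions are listed below, with $\eta=\frac{dt_1\wedge dt_2}{t_1t_2(t_1^2-t_2^2)}$.
\[
\begin{array}{c|c|c|c|c}
(d^\bullet;e^\infty)&\dim X_M^{st}&\kappa_0&\text{invariant polar parts}&j\\\hline
(1;2)&7&t^4&dt/t,\ dt/t^3&7,\,9\\
(2;0)&5&t^5&dt/t,\ dt/t^3,\ dt/t^5&5,\,7,\,9\\
(1,1;0)&4&t_1^2t_2^2(t_1^2-t_2^2)&(t_1^2+t_2^2)\eta,\ \eta&4,\,6
\end{array}
\]
Hence the Poincar\'e polynomial of $\fM_4^{\sigma,st}$ is
\[
1+y^4+y^8+2y^9+2y^{13}+y^{14}+y^{17}+y^{18},
\]
of which the Chow group accounts for the first three terms. By \eqref{eq:ssChar}, passing to the semistable space removes the first class in each row. The Borel-Moore Poincar\'e polynomial of $\fM_4^{\sigma,ss}$ is therefore
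\[
y^{14}+y^{15}+2y^{19}+y^{20}+y^{24}+y^{28}.
\]
\end{Ex}

\end{document}
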